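\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Core Electrons and the Graviton Absorption Spectrum of Coulomb Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quadrupole cross section of an antenna for absorbing a graviton is proportional to its viscosity. Its frequency integral is fixed by the kinetic energy, but this sum rule does not say at which frequencies the absorption occurs. For cold matter made of $K$ moving nuclei of charge $Z$ and $KZ$ electrons, we prove that the fraction of the integral below a frequency $\Omega$ is at most of order $(\Omega/Z)^2+Z^{-1/15}$ in atomic units, uniformly in $K$. The coefficient of the first term is given explicitly by the moment of inertia of the electrons about their own nuclei. All Coulomb interactions are kept, and no adiabatic approximation, crystalline order or energy gap is assumed. In the limit of heavy elements, core electrons therefore exhaust the sum rule, and the share of the entire acoustic band tends to zero.
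\end{abstract}

\section{Introduction}

A resonant bar absorbs gravitational radiation through its pressure tensor, whose kinetic part belongs almost entirely to the electrons. Widom, Drosdoff, Sivasubramanian and Srivastava\cite{WDSS} expressed the absorption cross section $\sigma(\omega)$ through the Green--Kubo viscosity. From the measured damping of sound in metals they inferred that electrons dominate the absorption and enhance the detection efficiency. Branchina, Gasparini and Rissone\cite{BGR} had found no enhancement in an electron--phonon model. The reply of Ref.\cite{WDSS} was that the full Coulomb Hamiltonian is needed to decide the question.

Two exact sum rules apply to that Hamiltonian. For a free body,
\begin{equation}
\int_0^\infty\!\sigma\,d\omega=\frac{8\pi^2G}{c^3}\,\frac{14}{15}\av{\mathcal K},
\qquad
\int_0^\infty\!\sigma\,\frac{d\omega}{\omega^2}\le\frac{2\pi^2G}{c^3}\,I ,
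\label{known}
\end{equation}
where $\mathcal K$ is the kinetic energy and $I$ is the moment of inertia about the direction of the wave. The first is due to Srivastava, Widom and Pizzella\cite{SWP} and underlies the proposed enhancement. The second, an equality when rigid rotation is counted, was recently established at all wavelengths by Mohsenvand\cite{Moh}. For a compact body of $K$ atoms, $\av{\mathcal K}$ grows as $K$ and $I$ as $K^{5/3}$. For a large body, both rules thus allow nearly all of the absorption to lie below any given frequency. A viscoelastic model divides the weight between elastic modes and relaxation\cite{Moh}, but takes the moduli and relaxation rates as input.

Here we bound the low frequency weight from the Coulomb Hamiltonian itself. The second rule implies $\int_0^\Omega\sigma\,d\omega\le2\pi^2GI\Omega^2/c^3$. We show that $I$ may be replaced in this bound by the moment of inertia of the \emph{electrons about their own nuclei}. The error is a fraction of the total weight which vanishes for large nuclear charge, uniformly in the size of the body. As in Ref.\cite{SWP}, $\sigma$ is taken in the mass quadrupole approximation.

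In Sec.\ref{matter} we estimate the energy stored outside the atomic cores. In Sec.\ref{pressure} the absorption is related to the energy cost of a deformation. A shear which carries the cores along rigidly is built in Sec.\ref{cores}, and its cost is bounded in Sec.\ref{stress}. The theorem is stated and proved in Sec.\ref{viscosity}.

\section{Coulomb Matter\label{matter}}

We use atomic units. There are $K$ identical nuclei of charge $Z$ and mass $M\ge Z^2$, a condition met by every real nucleus, and $N=KZ$ electrons. Particle $\alpha$ has mass $m_\alpha$, charge $q_\alpha$ and position $x_\alpha$. The index $i$ refers to electrons and $a$ to nuclei, with $x_a=R_a$. The Hamiltonian is
\begin{equation}
\mathcal H=\mathcal K+\mathcal U+\mathcal W
=-\sum_\alpha\frac{\nabla_\alpha^2}{2m_\alpha}
+\sum_{\alpha<\beta}\frac{q_\alpha q_\beta}{|x_\alpha-x_\beta|}
+\frac{\omega_0^2}{2}\sum_\alpha m_\alpha|x_\alpha|^2 ,
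\end{equation}
with $\mathcal K=\mathcal K_{el}+\mathcal K_n$. The container $\mathcal W$, with $0<\omega_0\le1$ as small as we please, makes thermal equilibrium possible. The eigenstates $\Psi_n$ have energies $E_n$ and Gibbs weights $p_n$ at a temperature $T\ge0$.

Let $E_*$ be the bottom of the spectrum of $\mathcal K+\mathcal U$, and put
\begin{equation}
\Theta=\frac{\av{\mathcal H}-E_*}{K},\qquad
\Delta=Z^{11/5}+\Theta,\qquad
\epsilon=\left(\frac{\Delta}{Z^{7/3}}\right)^{1/2}.
\label{eps}
\end{equation}
Thus $\Theta\ge0$ is the heat and confinement energy per atom. We assume $\epsilon\le1$. The letter $C$ denotes numerical constants, independent of $K,Z,M,T$ and $\omega_0$. The Coulomb self energy of a density $\rho$ is written $D[\rho]$.

Four published results will be used.

(i) The neutral Thomas--Fermi atom\cite{Lieb} has a positive decreasing potential $\varphi$ and density $\rho=(2\varphi)^{3/2}/3\pi^2$, with $\nabla^2\varphi=4\pi(\rho-Z\delta)$. Both $\varphi(t)$ and $t|\varphi'(t)|$ lie within constant factors of $Zt^{-1}(1+t/\ell)^{-3}$, where $\ell=Z^{-1/3}$. Its energy and second moment are
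\begin{equation}
E_{TF}=-\int\frac{(2\varphi)^{5/2}}{15\pi^2}-D[\rho]=-c_EZ^{7/3},
\qquad \int|x|^2\rho=c_IZ^{1/3}.
\label{TF}
\end{equation}

(ii) A neutral atom with a fixed nucleus has ground state energy at most $E_{TF}+CZ^2$\cite{SW}.

(iii) For a one body density matrix between $0$ and $1$, the expectation of $-\nabla^2-V$ is at least $-C\int V_+^{5/2}$. Moreover $\frac12\mathcal K_{el}+\mathcal U\ge-CKZ^{7/3}$\cite{LT}.

(iv) If $\delta_i$ is the distance from electron $i$ to the nearest other electron, then $\sum_i\delta_i^{-2}\le C\mathcal K_{el}$\cite{LY}.

The recoil of the nucleus adds at most $(Z/M)\mathcal K_{el}$ to the energy of an atom. Taking $K$ distant atoms in (ii), and then using (iii) and (iv), we obtain
\begin{equation}
\av{\mathcal H}\le KE_{TF}+CK\Delta,\qquad
\av{\mathcal K}+\Big\langle\sum_i\delta_i^{-2}\Big\rangle\le CKZ^{7/3}.
\label{upper}
\end{equation}

We need a matching lower bound which retains its positive remainders. The derivation combines Onsager's smearing of charges\cite{Ons}, a nearest nucleus potential in the manner of Lieb and Yau\cite{LY}, and coherent states\cite{Lieb}.

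Let $d(x)$ be the distance from $x$ to the nearest nucleus. Let $\Gamma_a$ be the Voronoi cell of nucleus $a$, and $d_a$ its distance to the nearest other nucleus. Put
\[
\Phi=\varphi(d),\qquad V=\sum_a\frac{Z}{|x-R_a|},\qquad \psi=V-\Phi,\qquad s=Z^{-3/5}.
\]
Fix a smooth radial probability density $\eta$ supported in the unit ball. Let $\eta_\alpha$ be its copy centred at $x_\alpha$ and scaled to the radius
\begin{equation}
b_i=\min\{s,\ \delta_i/4,\ d(x_i)/4\},\qquad b_a=\min\{\ell,\ d_a/4\}.
\label{radii}
\end{equation}
Balls of like particles are disjoint. With $h_e$ the Coulomb potential of $\sum_i\eta_i$, define
\[
\mathcal D=\frac1{8\pi}\int|\nabla(\psi-h_e)|^2,\qquad
\mathcal R=\frac1{8\pi}\sum_a\int_{\mathbb R^3\setminus\Gamma_a}\varphi'(|x-R_a|)^2 .
\]
The complement of $\Gamma_a$ contains the ball of radius $d_a/2$ about the nearest neighbour of $a$. Hence
\begin{equation}
\sum_a\frac{Z^2}{d_a(1+d_a/\ell)^6}\le C\mathcal R ,
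\label{repulsion}
\end{equation}
a form of the $d^{-7}$ repulsion between Thomas--Fermi atoms\cite{BL}.

Remove balls $B_a$ of radius $\tau\to0$ about the nuclei and write $|\nabla\psi|^2=|\nabla\Phi|^2+\nabla V\cdot\nabla(V-2\Phi)$. Green's formula gives
\[
\int\frac{|\nabla\psi|^2}{8\pi}=\sum_{a<a'}\frac{Z^2}{|R_a-R_{a'}|}
+\lim_{\tau\to0}\sum_a\left[\int_{\Gamma_a\setminus B_a}\frac{|\nabla\Phi|^2}{8\pi}
+\frac{Z^2}{2\tau}-Z\varphi(\tau)\right].
\]
For a single nucleus the bracket tends to $D[\rho]$, so in general the limit is $KD[\rho]-\mathcal R$. Expanding $\mathcal D$ and using Newton's theorem, we find the identity
\begin{equation}
\mathcal U=\mathcal D+\mathcal R-KD[\rho]-\sum_i\left(\int\Phi\eta_i+\frac{D[\eta]}{b_i}\right).
\label{identity}
\end{equation}
The last parenthesis is at most $\Phi_1(x_i)+C/s+C/\delta_i$, where $\Phi_1=\varphi(d-s)$ for $d\ge4s$ and $\Phi_1=CZ/d$ otherwise. By Eq.(\ref{upper}), the terms $C/s+C/\delta_i$ contribute at most $CKZ^{5/3}$ in the mean.

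Choose functions $\chi_1,\chi_2$ of $d(x)$ with $\chi_1^2+\chi_2^2=1$ and gradients at most $C/s$, such that $\chi_2=0$ for $d\le4s$ and $\chi_1=0$ for $d\ge5s$. Let $T_k$ be the thermal mean of $\sum_i\int|\nabla_i(\chi_k(x_i)\Psi_n)|^2$. Then
\[
\av{\mathcal K_{el}}\ge\tfrac12(T_1+T_2)-CN/s^2,\qquad N/s^2=KZ^{11/5}.
\]
In the inner region, (iii) gives for each fixed $C'$
\begin{equation}
\Big\langle\sum_i\chi_1(x_i)^2\frac{C'Z}{d(x_i)}\Big\rangle
\le\tfrac14T_1+CKZ^{5/2}s^{1/2}=\tfrac14T_1+CKZ^{11/5}.
\label{inner}
\end{equation}

In the outer region take the coherent states $g_y(x)e^{ip\cdot x}$. Here $g_y$ is real, normalized and supported within $s$ of $y$, with $\int|\nabla g_y|^2\le C/s^2$. Let $\nu(p,y)$ be their occupation after multiplication by $\chi_2$, conditional on the nuclear positions and summed over spin. The Pauli principle gives $0\le\nu\le2$, and $\nu=0$ for $d(y)<3s$.

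Put $\Phi_2=\varphi(d-2s)$ for $d\ge3s$ and $\Phi_2=0$ otherwise. Then $\Phi_1(x)\le\Phi_2(y)$ whenever $\chi_2(x)g_y(x)\ne0$. With the measure $d^3p\,d^3y/(2\pi)^3$,
\begin{align*}
\tfrac12T_2-\Big\langle\sum_i(\chi_2^2\Phi_1)(x_i)\Big\rangle+\frac{CN}{s^2}
&\ge\av{\iint(\tfrac12p^2-\Phi_2)\nu}
\ge X-\av{\int\frac{(2\Phi_2)^{5/2}}{15\pi^2}},\\
X&=\av{\iint(\tfrac12p^2-\Phi_2)_+\,\nu}.
\end{align*}
Summing over cells,
\[
\int\Phi_2^{5/2}\le4\pi K\int_s^\infty\varphi(t)^{5/2}(t+2s)^2dt\le K\int\varphi^{5/2}+CKZ^{11/5}.
\]
Together with Eqs.(\ref{TF}), (\ref{identity}) and (\ref{inner}), this proves
\begin{equation}
\av{\mathcal H}\ge KE_{TF}-CKZ^{11/5}+\av{\mathcal K_n+\mathcal W+\mathcal D+\mathcal R}+\tfrac14T_1+X.
\label{lower}
\end{equation}
Comparison with Eq.(\ref{upper}) gives $\av{\mathcal H}=KE_{TF}+O(K\Delta)$ and
\begin{equation}
\Big\langle\mathcal K_n+\mathcal W+\mathcal D+\mathcal R+\sum_ib_i^{-1}\Big\rangle+T_1+X\le CK\Delta.
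\label{excess}
\end{equation}
For the sum of the $b_i^{-1}$ we have used Eqs.(\ref{upper}) and (\ref{inner}) once more.

The estimate can be localized. Let $0\le w_i\le C$ be functions of the configuration, and let $w_i^*$ be the supremum of $w_i$ when $x_i$ moves by at most $2s$. Define
\[
\mathcal T[w]=\sum_np_n\sum_i\int w_i\left(|\nabla_i\Psi_n|^2+\Phi(x_i)|\Psi_n|^2\right).
\]
Then
\begin{align}
\mathcal T[w]&\le CK\Delta+CZ^{8/5}\Big\langle\sum_iw_i^*\Big\rangle,\label{localA}\\
\mathcal T[w]&\le CK\Delta+C\av{\int w^*\Phi^{5/2}}
\quad\text{if }w_i=w(x_i;R_1,\dots,R_K).\label{localB}
\end{align}
To see this, use $|\nabla\Psi|^2\le\sum_k|\nabla(\chi_k\Psi)|^2$. The inner part is at most $CK\Delta$ by Eqs.(\ref{inner}) and (\ref{excess}). In the outer part insert $\int g_y^2\,d^3y=1$ and use
\[
g_y^2|\nabla(\chi_2\Psi)|^2\le2|\nabla(g_y\chi_2\Psi)|^2+2|\nabla g_y|^2|\Psi|^2 .
\]
Up to $CN/s^2$, what remains is the coherent state mean of $2p^2+\Phi_2$, weighted by the supremum of $w_i$ on the support of $g_y$. Now $2p^2+\Phi_2\le4(\frac12p^2-\Phi_2)_++5\Phi_2$, and $\Phi_2\le Z/s$ gives Eq.(\ref{localA}). For Eq.(\ref{localB}), the momenta with $p^2\ge4\Phi_2$ contribute at most $CX$. For the other momenta use $\nu\le2$ and $\Phi_2\le C\Phi$.

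\section{Pressure and Graviton Absorption\label{pressure}}

Let $\mathsf e$ be a real symmetric traceless polarization tensor with $\tr\mathsf e^2=1$. Write $\dot A=i[\mathcal H,A]$ and
\[
Q=\tfrac12\sum_\alpha m_\alpha\,x_\alpha\cdot\mathsf e\cdot x_\alpha .
\]
The volume integral of $\mathsf e:\mathsf P$, with $\mathsf P$ the total pressure tensor, is $\ddot Q$\cite{SWP,BGRead}. It contains the kinetic pressure, the full Maxwell pressure and the stress in the container. With $\omega_{mn}=E_m-E_n$, the Green--Kubo expression for the quadrupole cross section reads
\begin{equation}
\sigma(\omega)=\frac{8\pi^2G}{c^3}\sum_{E_m>E_n}(p_n-p_m)
\frac{|\ddot Q_{mn}|^2}{\omega_{mn}}\,\delta(\omega-\omega_{mn}).
\label{sigma}
\end{equation}
This is $16\pi G/c^3$ times the volume times the real part of the viscosity. Introduce the seminorm
\begin{equation}
\|A\|^2=\sum_{E_m>E_n}(p_n-p_m)\,\omega_{mn}|A_{mn}|^2
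=\sum_np_n\langle A\Psi_n|\mathcal H-E_n|A\Psi_n\rangle
\label{norm}
\end{equation}
on Hermitian operators, so that $\int\sigma\,d\omega=(8\pi^2G/c^3)\|\dot Q\|^2$.

We use two standard sum rule identities\cite{BLM}. Let $\partial$ be the gradient in the coordinates $\xi_\alpha=\sqrt{m_\alpha}\,x_\alpha$. Let $F$ be a real function, symmetric in identical particles, with bounded derivatives of all orders. The first identity is
\begin{equation}
\|F\|^2=\tfrac12\av{[F,[\mathcal H,F]]}=\tfrac12\av{|\partial F|^2}.
\label{fsum}
\end{equation}
For the second, put $Y=Q-F$ and $\mathsf A=\partial\partial Y$, and deform each eigenstate by
\begin{equation}
\Psi^t(\xi+t\,\partial Y)=\det(1+t\mathsf A)^{-1/2}\,\Psi(\xi).
\label{deform}
\end{equation}
This map is unitary for small $t$, with tangent $-i\dot Y\Psi$. The energy change equals $\langle\Psi^t-\Psi|\mathcal H-E|\Psi^t-\Psi\rangle$. Therefore \emph{$\|\dot Y\|^2$ is the coefficient of $t^2$ in the mean energy of the deformed states}.

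The Coulomb singularities cause no difficulty here. The operator $\mathcal H$ has the domain of the harmonic oscillator. Since $(\mathcal H-E_n)\xi\Psi_n=-\partial\Psi_n$, the functions $\xi\Psi_n$ lie in that domain too. Thus $\dot Y\Psi_n$ is in the form domain, with a norm polynomially bounded in $E_n$, and the thermal sums converge absolutely.

For $F=0$ the deformation is $x_\alpha\to(1+t\mathsf e)x_\alpha$. The Gibbs state is rotation invariant, and the coefficient of $t^2$ is $\av{\mathcal K+\mathcal U/30+\mathcal W/3}$. The virial theorem $\av{2\mathcal K+\mathcal U-2\mathcal W}=0$ then gives the sum rule of Ref.\cite{SWP} with the container included. By Sec.\ref{matter},
\begin{equation}
\|\dot Q\|^2=-\tfrac{14}{15}\av{\mathcal H}+\tfrac{16}5\av{\mathcal W}
=KZ^{7/3}\left[\tfrac{14}{15}c_E+O(\epsilon^2)\right].
\label{total}
\end{equation}

\section{Rigid Atomic Cores\label{cores}}

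A uniform shear is costly because it distorts every core. We choose $F$ to cancel that distortion. We also make $F$ depend only on the total mass density. Electrons and nuclei then follow one displacement field, and no nucleus is pulled away from its innermost electrons.

The core radius is
\begin{equation}
r=100\,\ell\,\epsilon^{-1/7},\qquad\text{so that}\quad
r^{-7}\le\epsilon Z^{7/3},\quad r^7\Delta\le C\epsilon,\quad r\le CZ^{-34/105}.
\label{r}
\end{equation}
Fix three smooth functions with values in $[0,1]$. The function $\chi(t)$ is $1$ for $t\le1$ and $0$ for $t\ge2$. The function $\theta(t)$ is $1$ for $t\le3/2$ and $0$ for $t\ge2$. The function $\zeta(x)>0$ depends on $|x|/r$, and equals $1$ for $|x|\le5r$ and $e^{-|x|/r}$ for $|x|\ge6r$. With $\eta^r(x)=r^{-3}\eta(x/r)$ and $\bar m_\alpha=m_\alpha/M$, define
\begin{align*}
f(x)&=\tfrac12\,x\cdot\mathsf e\cdot x\ \chi(|x|/r),&
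k_z(x,y)&=\tfrac12\left[\eta^r(x-z)+\eta^r(y-z)\right]f(x-y),\\
\mu(z)&=\sum_\alpha\bar m_\alpha\zeta(x_\alpha-z),&
\Pi(z)&=\tfrac12\sum_{\alpha,\beta}\bar m_\alpha\bar m_\beta\,k_z(x_\alpha,x_\beta),
\end{align*}
and
\begin{equation}
F=M\int\theta(\mu(z))\,\Pi(z)\,d^3z .
\label{F}
\end{equation}
Only the set $\mathcal G=\{z:\mu(z)<2\}$ contributes. Each of its points has at most one nucleus within $5r$.

Let $U^{(j)}$ be the $j$th functional derivative of $F/M$ with respect to the measure $\sum_\alpha\bar m_\alpha\delta_{x_\alpha}$. In particular
\begin{equation}
U(x)=U^{(1)}(x)=\int\Big[\theta(\mu)\sum_\beta\bar m_\beta k_z(x,x_\beta)+\theta'(\mu)\,\Pi\,\zeta(x-z)\Big]d^3z .
\label{U}
\end{equation}
Then $\nabla_\alpha F=m_\alpha\nabla U(x_\alpha)$. The deformation (\ref{deform}) moves $x_\alpha$ to $x_\alpha+tv(x_\alpha)$, where
\[
v(x)=\mathsf e\cdot x-\nabla U(x).
\]
We have $|\nabla^l\zeta|\le Cr^{-l}\zeta$ and $|\nabla^lk_z|\le Cr^{-1-l}\zeta(x-z)\zeta(y-z)$. Every particle sum in $U^{(j)}$ is controlled by $\mu<2$. Hence, in every configuration,
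\begin{equation}
|\nabla^lU^{(j)}(y_1,\dots,y_j)|\le C_{jl}\,r^{-1-l}\int_{\mathcal G}\zeta(y_1-z)\cdots\zeta(y_j-z)\,d^3z .
\label{kernel}
\end{equation}
In particular $|\nabla v|\le C$.

Call a nucleus \emph{crowded} if $d_a<Lr$. The numerical constant $L\ge10$ is chosen so that the uncrowded nuclei contribute at most $5/4$ to $\mu$ anywhere. Let $\mu_c$ and $\mu_e$ be the contributions of crowded nuclei and of electrons. Put
\begin{equation}
\lambda_{c,e}(x)=\int\zeta(x-z)\min\{1,\mu_{c,e}(z)\}\frac{d^3z}{r^3},
\qquad \Lambda=\mathbf 1_{\{d>r/2\}}+\lambda_c+\lambda_e .
\end{equation}
The functions $\lambda_{c,e}$ are bounded. They change by bounded factors when $x$, or an electron, moves a distance of order $r$.

Split $U=U_n+U_e$, where $U_n$ consists of the nuclear terms of the sum over $\beta$ in Eq.(\ref{U}). On $\mathcal G$ no pair of nuclei contributes to $\Pi$, so $|\Pi|\le C\mu_e/r$. Therefore
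\begin{equation}
|\nabla^lU_e(x)|\le Cr^{-1-l}\int_{\mathcal G}\zeta(x-z)\mu_e(z)\,d^3z\le Cr^{2-l}\lambda_e(x).
\label{Ue}
\end{equation}
If $k_z(x,R_a)\ne0$, both $R_a$ and the nucleus nearest to $x$ lie within $5r$ of $z$. Only the nearest nucleus can therefore contribute to $U_n(x)$, and
\begin{equation}
|\nabla U_n|\le Cd\,\mathbf 1_{\{d\le2r\}} .
\label{Un}
\end{equation}

For $d(x)<r$ there are two possibilities. If $\theta(\mu)=1$ everywhere within $3r$ of $x$, then $U_n=\frac12(x-R_a)\cdot\mathsf e\cdot(x-R_a)$ near $x$, and $\nabla v=-\nabla\nabla U_e$. Otherwise $\mu_c+\mu_e>1/4$ somewhere within $3r$ of $x$, and $\lambda_c(x)+\lambda_e(x)\ge1/C$. It follows that for every $x$
\begin{equation}
\sup_{|y-x|\le4\ell}|\nabla v(y)|^2\le C\Lambda(x).
\label{strain}
\end{equation}

The strained region holds little energy. By Eqs.(\ref{repulsion}), (\ref{excess}) and (\ref{r}), the number $K_c$ of crowded nuclei obeys $\av{K_c}\le Cr^7\av{\mathcal R}\le CK\epsilon$. The sum of $\Lambda(R_a)$ over uncrowded nuclei is at most $\frac54r^{-3}\int(\mu_c+\mu_e)\le C(K_c+N/M)$. Since $N/M\le K/Z\le K\epsilon$,
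\begin{equation}
\Big\langle\sum_a\Lambda(R_a)\Big\rangle\le CK\epsilon .
\label{few}
\end{equation}

Next divide space into cubes of side $r$. In a cube holding $n\ge2$ electrons, the balls of radius $\delta_i/2$ are disjoint, so $\sum\delta_i^3\le Cr^3$. H\"older's inequality gives $n^{5/3}\le Cr^2\sum\delta_i^{-2}$. Using $\min\{1,t\}\le t^{2/3}$, Young's inequality and Eq.(\ref{upper}), we get
\begin{equation}
\Big\langle\sum_i\lambda_e(x_i)\Big\rangle
\le\av{\int\frac{(M\mu_e)^{5/3}}{M^{2/3}}\frac{d^3z}{r^3}}
\le\frac{C}{M^{2/3}}\Big\langle\sum_{\rm cubes}n^{5/3}\Big\rangle\le CKr^2Z .
\label{light}
\end{equation}
Apply Eq.(\ref{localA}) to $\lambda_e$ and Eq.(\ref{localB}) to the other two terms of $\Lambda$. The integral of $\Phi^{5/2}$ over a cell is at most $CZ^{7/3}$, and over its part with $d>r/4$ at most $Cr^{-7}$. Hence
\begin{equation}
\mathcal T[\Lambda]\le CK\left(\Delta+r^2Z^{13/5}+r^{-7}+\epsilon Z^{7/3}\right)\le CK\epsilon Z^{7/3}.
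\label{TLambda}
\end{equation}

We can now bound $2\|F\|^2=\av{\sum_\alpha m_\alpha|\nabla U(x_\alpha)|^2}$. By Eq.(\ref{Ue}) and the Schwarz inequality,
\[
\sum_\alpha m_\alpha|\nabla U_e(x_\alpha)|^2\le\frac Cr\int_{\mathcal G}M\mu\,\mu_e^2\le Cr^2\sum_i\lambda_e(x_i),
\]
whose mean is at most $CKr^4Z\le CK$. The field $\nabla U_n$ vanishes at the nuclei. The two possibilities above, and $\lambda_c\ge1/C$ near a crowded nucleus, give
\[
|\nabla U_n|^2\le u+Cd^2\mathbf 1_{\{d\le2r\}}\Lambda,\qquad
u(x)=\sum_{a\ \rm uncrowded}|\mathsf e\cdot(x-R_a)|^2\chi(|x-R_a|/r).
\]

Consider the second term, summed over electrons. The part with $\lambda_e$ again has mean at most $CK$. For the rest note that $d^2/\Phi\le Cr^6$ when $d\le2r$, and use Eq.(\ref{localB}) with
\[
w=\frac{d^2}{r^6\Phi}\,\mathbf 1_{\{d\le2r\}}(\Lambda-\lambda_e).
\]
The radial function $(t+2s)^2\varphi(t)^{5/2}/\varphi(t+2s)$ has volume integral at most $CZ^{1/3}$, and at most $C/r$ over $t>r/4$. The second term thus contributes at most $CK(r^6\Delta+1/r+\epsilon Z^{1/3})\le CK/r$.

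For the first term, replacing $u(x_i)$ by $\int u\eta_i$ costs at most $CNs^2\le CK$. On the support of $u$ we have $-\nabla^2\psi=4\pi\rho(x-R_a)$, so
\[
\sum_i\int u\eta_i=\frac1{4\pi}\int\nabla u\cdot\left[\nabla\psi+\nabla(h_e-\psi)\right]
\le\tfrac13Kc_IZ^{1/3}+C(Kr^5\mathcal D)^{1/2}.
\]
The mean of the last term is at most $CK/r$. The cross term between $U_n$ and $U_e$ is at most $CKZ^{1/6}\le CK/r$. Altogether,
\begin{equation}
\|F\|^2\le\tfrac16\,c_IKZ^{1/3}\left(1+C\epsilon^{1/7}\right).
\label{Fbound}
\end{equation}

\section{Kinetic and Maxwell Stresses\label{stress}}

We now show that the shear with rigid cores has the cost
\begin{equation}
\|\dot Y\|^2\le CK\epsilon Z^{7/3}.
\label{Ybound}
\end{equation}
It suffices to bound from above the coefficient of $t^2$ in each part of the energy. The container gives $\frac12\omega_0^2\av{|\partial Y|^2}\le2\av{\mathcal W}+2\|F\|^2\le CK\Delta$.

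The kinetic energy of the state (\ref{deform}) is
\[
\tfrac12\int\left|(1+t\mathsf A)^{-1}\left(\partial\Psi-\tfrac12\Psi\,\partial\ln\det(1+t\mathsf A)\right)\right|^2 .
\]
Since $\mathsf A$ is symmetric, its coefficient of $t^2$ is at most
\begin{equation}
C\int\left(|\mathsf A\,\partial\Psi|^2+|\Psi|^2|\partial\tr\mathsf A|^2
+|\Psi|\,|\partial\Psi|\,|\partial\tr\mathsf A^2|\right).
\label{kin}
\end{equation}
The blocks of the Hessian are
\[
\mathsf A_{\alpha\beta}=\delta_{\alpha\beta}\nabla v(x_\alpha)-\mathsf B_{\alpha\beta},\qquad
\mathsf B_{\alpha\beta}=\sqrt{\bar m_\alpha\bar m_\beta}\ \nabla_1\nabla_2U^{(2)}(x_\alpha,x_\beta).
\]
The matrix $\mathsf B$ contains the non-adiabatic couplings between electronic and nuclear momenta.

Write $\zeta_\alpha=\zeta(x_\alpha-z)$. For vectors $P,P'$ in configuration space, Eq.(\ref{kernel}) gives
\[
|P'\cdot\mathsf BP|\le C\int_{\mathcal G}\Big(\sum_\alpha\sqrt{\bar m_\alpha}\zeta_\alpha|P'_\alpha|\Big)
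\Big(\sum_\beta\sqrt{\bar m_\beta}\zeta_\beta|P_\beta|\Big)\frac{d^3z}{r^3}.
\]
The square of the first sum is at most $\mu\sum\zeta_\alpha|P'_\alpha|^2$. That of the second is at most $2\mu\sum\zeta_a|P_a|^2+2\mu_e\sum\zeta_i|P_i|^2$. With Eq.(\ref{strain}) it follows that
\[
|\mathsf AP|^2\le C\sum_a|P_a|^2+C\sum_i\Lambda(x_i)|P_i|^2 .
\]
The first term of Eq.(\ref{kin}) therefore has mean at most $C\av{\mathcal K_n}+C\mathcal T[\Lambda]$.

For the traces, displace the particles by $y_\alpha$, with $\sum m_\alpha|y_\alpha|^2=1$, and put $\bar y(z)=\sum\bar m_\alpha\zeta_\alpha|y_\alpha|$. By Eq.(\ref{kernel}), the derivatives of $\nabla v(x_\alpha)$ and of $\mathsf B_{\alpha\beta}$ in this direction are at most
\[
\frac C{r^4}\int_{\mathcal G}\zeta_\alpha(|y_\alpha|+\bar y)
\quad\text{and}\quad
\frac C{r^4}\sqrt{\bar m_\alpha\bar m_\beta}\int_{\mathcal G}\zeta_\alpha\zeta_\beta(|y_\alpha|+|y_\beta|+\bar y).
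\]
Also $|\mathsf A_{\alpha\beta}|\le C(\delta_{\alpha\beta}+\sqrt{\bar m_\alpha\bar m_\beta})$. The derivatives of $\tr\mathsf A$ and $\tr\mathsf A^2$ are thus at most $Cr^{-4}\int_{\mathcal G}\sum_\alpha\zeta_\alpha(|y_\alpha|+\bar y)$.

On $\mathcal G$ we have $\sum\zeta_\alpha\le2M$ and $\bar y^2\le(2/M)\sum\zeta_\alpha m_\alpha|y_\alpha|^2$. The integrand is therefore at most $3(\sum\zeta_\alpha)^{1/2}(\sum\zeta_\alpha m_\alpha|y_\alpha|^2)^{1/2}$. The Schwarz inequality in $z$ gives
\[
|\partial\tr\mathsf A|+|\partial\tr\mathsf A^2|\le C\sqrt N/r\le CK^{1/2}Z^{5/6}.
\]
By Eq.(\ref{upper}), the last two terms of Eq.(\ref{kin}) have mean at most $CKZ^2$. With Eqs.(\ref{excess}) and (\ref{TLambda}), the kinetic part obeys Eq.(\ref{Ybound}).

There remains the second derivative $\mathcal U''$ of the Coulomb energy along $x_\alpha+tv(x_\alpha)$. The bound $|\nabla v|\le C$ justifies differentiation under the expectation, so we fix the configuration. To obtain a bound linear in $K$ we must keep the cancellations between distant charges, which is done by passing to the electric field. The argument is a variant, for charges of both signs, of the commutator estimates of Rosenzweig and Serfaty\cite{RS}.

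Let $q=\sum q_\alpha\eta_\alpha$ have potential $h$. Let $q_t$ be obtained by moving each ball rigidly by $tv(x_\alpha)$. By Newton's theorem, the Coulomb energy differs from $D[q_t]$ by constant self energies and by corrections for overlapping electron and nuclear balls.

By Eq.(\ref{radii}), an overlap requires $|x_i-R_a|\le4b_a/3$. Then $a$ is the nucleus nearest to $x_i$, and $d(x_i)\le4\ell/3$. The Hessian of the correction is at most $CZ/d(x_i)^3$. By Eq.(\ref{strain}), the corrections add at most $C\sum_i\Lambda(x_i)\Phi(x_i)$ to $\mathcal U''$.

To differentiate $D[q_t]$, put $\tilde v_\alpha(x)=v(x_\alpha)-v(x)$ and
\[
j=\sum_\alpha q_\alpha\eta_\alpha\tilde v_\alpha,\qquad
\mathsf S=\sum_\alpha q_\alpha\eta_\alpha\,\tilde v_\alpha\otimes\tilde v_\alpha .
\]
At $t=0$ we have $q'=-\dv(qv+j)$ and $q''=\nabla\nabla:(q\,v\otimes v+2v\otimes j+\mathsf S)$. Let $h_1$ and $h_2$ be the potentials of $-\dv(qv)$ and $-\dv j$. Then
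\begin{align}
D''={}&\int\left[q\,v\cdot\nabla\nabla h\cdot v+\frac{|\nabla h_1|^2}{4\pi}\right]
+2\int j\cdot(\nabla\nabla h\cdot v+\nabla h_1)\nonumber\\
&+\int\frac{|\nabla h_2|^2}{4\pi}-\int\dv\mathsf S\cdot\nabla h .
\label{Dpp}
\end{align}
Each of the four integrals is at most $C(\mathcal E_1+\mathcal E_2)$, where
\[
\mathcal E_1=\int\Lambda|\nabla h|^2,\qquad
\mathcal E_2=\sum_\alpha\Lambda(x_\alpha)\frac{q_\alpha^2}{b_\alpha}.
\]

The first integral is the second derivative of the energy of $q$ transported as a continuum by $x\to x+tv(x)$. Transporting the electric flux in the same way gives a field with the correct divergence. By Thomson's principle, the energy is at most
\[
\frac1{8\pi}\int\frac{|(1+t\nabla v)\nabla h|^2}{\det(1+t\nabla v)},
\]
with equality at $t=0$. The first integral is therefore at most $C\int|\nabla v|^2|\nabla h|^2\le C\mathcal E_1$.

Each point lies in at most two balls. On ball $\alpha$, both $|\tilde v_\alpha|^2/b_\alpha^2$ and $|\nabla v|^2$ are bounded by $C$ times the infimum of $\Lambda$ on that ball. Hence $\int|j|^2\le C\mathcal E_2$. This bounds the third integral, since $\int|\nabla h_2|^2\le16\pi^2\int|j|^2$. The contribution of ball $\alpha$ to $|\dv\mathsf S|$ is at most $C|q_\alpha|b_\alpha^{-2}$ times the same infimum. The Schwarz inequality then bounds the fourth integral.

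For the second integral put $h_3=v\cdot\nabla h+h_1$. The matrix $\nabla v$ is symmetric, and direct differentiation gives
\[
\nabla\nabla h\cdot v+\nabla h_1=\nabla h_3-(\nabla v)\nabla h,\qquad
\nabla^2h_3=\dv\left[(2\nabla v-\dv v)\nabla h\right].
\]
Thus $\int|\nabla h_3|^2\le C\mathcal E_1$, and the second integral is at most $C(\mathcal E_1\mathcal E_2)^{1/2}$.

It remains to estimate $\mathcal E_1$ and $\mathcal E_2$. By Eq.(\ref{repulsion}), the nuclei with $b_a<\ell$ satisfy $\sum Z^2/b_a\le C\mathcal R$. Hence
\[
\mathcal E_2\le Z^{7/3}\sum_a\Lambda(R_a)+C\mathcal R+C\sum_ib_i^{-1}.
\]
Write $h=(\psi-h_e)+\tilde\Phi$. Outside the nuclear balls $\tilde\Phi=\Phi$. Inside ball $a$, $\tilde\Phi$ is the potential of $Z\eta_a-\rho(x-R_a)$, so $|\nabla\tilde\Phi|\le CZ/b_a^2+CZ^{3/2}d^{-1/2}$. Since $Zb_a^3\le1$, the integral of $|\nabla\tilde\Phi|^2$ over $\Gamma_a$ is at most $CZ^2/b_a$. Over the part with $d>r/2$ it is at most $Cr^{-7}$. Therefore
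\[
\mathcal E_1\le C\mathcal D+CKr^{-7}+C\mathcal E_2 .
\]
Eqs.(\ref{excess}), (\ref{few}) and (\ref{TLambda}) now give $\av{\mathcal U''}\le CK\epsilon Z^{7/3}$. This completes the proof of Eq.(\ref{Ybound}).

\section{Viscosity Spectrum\label{viscosity}}

The mass quadrupole has been split as $Q=Y+F$. The first part has little stiffness and the second has little inertia. Neither can absorb much at low frequency.

\medskip\noindent
\textbf{Theorem:} There are numerical constants $C$ and $\epsilon_0>0$ with the following property. Let $M\ge Z^2$, $0<\omega_0\le1$ and $T\ge0$, and suppose that
\[
\epsilon=\left(Z^{-2/15}+\Theta Z^{-7/3}\right)^{1/2}\le\epsilon_0 .
\]
Then for every number $K$ of atoms and every $\Omega>0$, the cross section (\ref{sigma}) obeys
\begin{equation}
\frac{\int_0^\infty\min\{1,\Omega^2/\omega^2\}\,\sigma(\omega)\,d\omega}{\int_0^\infty\sigma(\omega)\,d\omega}
\le\left[\left(1+C\epsilon^{1/7}\right)\sqrt\kappa\,\frac\Omega Z+C\sqrt\epsilon\right]^2,
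\qquad \kappa=\frac{5c_I}{28c_E}.
\label{main}
\end{equation}
In particular, the fraction of the integrated cross section below $\Omega$ is at most $C[(\Omega/Z)^2+\epsilon]$.

\medskip\noindent
\textbf{Proof:} Define $\|A\|_\Omega$ by inserting the factor $\min\{1,\Omega^2/\omega_{mn}^2\}$ into the first sum of Eq.(\ref{norm}). This is a seminorm because $p_n\ge p_m$. It satisfies $\|A\|_\Omega\le\|A\|$ and $\|\dot A\|_\Omega\le\Omega\|A\|$. Hence
\[
\|\dot Q\|_\Omega\le\Omega\|F\|+\|\dot Y\| .
\]
The left side of Eq.(\ref{main}) is $\|\dot Q\|_\Omega^2/\|\dot Q\|^2$. Eqs.(\ref{total}), (\ref{Fbound}) and (\ref{Ybound}) give the result. \hfill$\Box$

\medskip
The tabulated Thomas--Fermi function gives $\kappa\approx10$. The frequency scale $Z$ is the one found by Bloch\cite{Bloch} in a hydrodynamic model of a single atom. The leading term of the bound has a simple meaning:
\[
\kappa\left(\frac\Omega Z\right)^2\int_0^\infty\sigma\,d\omega
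=\frac{2\pi^2G}{c^3}\,I_{el}\,\Omega^2\left[1+O(\epsilon^2)\right],
\qquad I_{el}=\tfrac23Kc_IZ^{1/3}.
\]
Here $I_{el}$ is the sum of the moments of inertia of the Thomas--Fermi clouds, each about its own nucleus. Unlike $I$ in Eq.(\ref{known}), it is linear in $K$ and does not contain the nuclear mass.

For cold matter, meaning $\Theta\le CZ^{11/5}$, we have $\epsilon\le CZ^{-1/15}$. This regime includes a range of positive temperatures independent of $K$. To see this, fix $Z$, $M$ and the nuclear spin, and take $\omega_0=\bar\omega K^{-1/3}$. Place compactly supported, rotation averaged neutral atoms on a lattice. They do not interact, so $E_0\le KE_{TF}+CKZ^2$ for small $\bar\omega$.

By (iii) and comparison with ideal gases, the free energy $\mathcal F_1$ at $T=1$ is bounded below by a multiple of $-K$. The entropy is at most $\av{\mathcal H}-\mathcal F_1$, so $\av{\mathcal H}\le E_0+T(\av{\mathcal H}-\mathcal F_1)$. The derivation of Eq.(\ref{lower}), applied to states of energy near $E_*$, gives $E_*\ge KE_{TF}-CKZ^{11/5}$. Thus $\Theta\le CZ^{11/5}$ below a temperature which does not depend on $K$.

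\section{Conclusion}

For the integrated cross section of heavy elements, the electronic dominance asserted in Ref.\cite{WDSS} follows from the full Coulomb Hamiltonian. By Eqs.(\ref{total}) and (\ref{Ybound}), the gravitational shear $\dot Q$ agrees, up to a relative error of order $\sqrt\epsilon$, with the shear $\dot F$ of the electrons about their nuclei. The same estimate keeps this absorption out of reach of a resonant bar. As $Z\to\infty$, the fraction of the sum rule below any frequency $\Omega=o(Z)$ tends to zero for cold bodies of every size. All acoustic modes, together with all low energy electron--hole pairs which damp them, share that vanishing fraction.

The result is asymptotic in $Z$ and concerns one nuclear species. We have not evaluated $C$, so the theorem gives no numerical bound for aluminium. We do not expect the exponent $1/15$ to be optimal, and we have not bounded the weight far above the frequency $Z$. Finally, the theorem concerns the viscosity at zero wave vector, which is the quantity in the sum rule of Ref.\cite{SWP}. Retardation across the body and the conversion of gravitons into photons\cite{Bor} are not included.

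\begin{thebibliography}{99}
\bibitem{WDSS} A. Widom, D. Drosdoff, S. Sivasubramanian and Y.N. Srivastava, arXiv:gr-qc/0402097 (2004).
\bibitem{BGR} V. Branchina, A. Gasparini and A. Rissone, Phys. Rev. D {\bf 70}, 024004 (2004).
\bibitem{SWP} Y.N. Srivastava, A. Widom and G. Pizzella, arXiv:gr-qc/0302024 (2003).
\bibitem{Moh} M. Mohsenvand, arXiv:2612.16383 (2026), Secs. 3.3 and 3.4.
\bibitem{Lieb} E.H. Lieb and B. Simon, Adv. Math. {\bf 23}, 22 (1977); E.H. Lieb, Rev. Mod. Phys. {\bf 53}, 603 (1981).
\bibitem{SW} H. Siedentop and R. Weikard, Commun. Math. Phys. {\bf 112}, 471 (1987).
\bibitem{LT} E.H. Lieb and W. Thirring, Phys. Rev. Lett. {\bf 35}, 687 (1975); E.H. Lieb, Rev. Mod. Phys. {\bf 48}, 553 (1976).
\bibitem{LY} E.H. Lieb and H.-T. Yau, Commun. Math. Phys. {\bf 118}, 177 (1988).
\bibitem{Ons} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
\bibitem{BL} H. Brezis and E.H. Lieb, Commun. Math. Phys. {\bf 65}, 231 (1979).
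\bibitem{BGRead} B. Bradlyn, M. Goldstein and N. Read, Phys. Rev. B {\bf 86}, 245309 (2012).
\bibitem{BLM} O. Bohigas, A.M. Lane and J. Martorell, Phys. Rep. {\bf 51}, 267 (1979).
\bibitem{RS} M. Rosenzweig and S. Serfaty, arXiv:2407.15650 (2024).
\bibitem{Bloch} F. Bloch, Z. Phys. {\bf 81}, 363 (1933).
\bibitem{Bor} N. Bortolotti et al., arXiv:2612.25943 (2026).
\end{thebibliography}

\end{document}
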